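\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\MAC}{\cM_{\AC}^{\lambda}}
\newcommand{\MCS}{\cM_{\CS}^{\bar\mu}}
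\newcommand{\Ho}[1]{C^{#1,1/2}}

\title{Desingularising conically singular Cayley submanifolds\\ by superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Englebert's theorem that an unobstructed conically singular Cayley submanifold of an almost $\Spin(7)$-manifold can be desingularised, at some or all of its singular points, by unobstructed asymptotically conical Cayleys, and that the gluing map is a local diffeomorphism on each stratum. We add the two pieces along the neck. The Cayley equation then follows from a small perturbation of the deformation equations of the separate pieces, which we solve in a Banach space independent of the gluing scale.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A conically singular Cayley submanifold $N$ and an asymptotically conical Cayley $A\subset\R^8$ with the same cone should combine to give Cayleys that resemble $N$ at unit scale and $A$ at a small scale $t$. Theorems of this kind were proved by Joyce \cite{Joy} for special Lagrangians, by Lotay \cite{Lot} for coassociatives and by Bera \cite{Ber} for associatives. The Cayley case is due to Englebert \cite[Thm.~1.1]{EngII}, and is applied to Cayley fibrations in \cite{EngIII}. That proof, the only one we know of, follows \cite{Lot}. It builds an almost Cayley submanifold for each $t$ and bounds the inverse of its linearised operator uniformly in $t$; see \cite{Pac} for the general theory of such bounds. We give a proof that needs no such bound.

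The group $\cG$ of translations and dilations of $\R^8$ acts on the moduli space $\MAC(A)$. A \textbf{slice} $\Sigma$ is a compact family of unobstructed elements, normalised with respect to this action (Section \ref{sec:def}). If $C$ is their asymptotic cone, we write $\Cone(\Sigma)$ for the completed space consisting of $C=0\cdot b$ and the Cayleys $tb$, with $t>0$ and $b$ in the interior of $\Sigma$.

\begin{thm}[Main theorem]\label{thm:main}
Let $\{\Phi_s\}_{s\in\cS}$ be a smooth family of almost $\Spin(7)$-structures on $M$, and put $\Phi=\Phi_{s_0}$. Let $N\subset(M,\Phi)$ be a $\CS_{\bar\mu}$ Cayley with singular points $z_1,\dots,z_l$, cones $C_i=\R_+\times L_i$ and rates $1<\mu_i<2$, which is unobstructed in $\MCS(N,\{\Phi\})$. Fix $k\le l$ and $\lambda<1$. For each $i\le k$, suppose that $L_i$ is unobstructed, that $\cD_{L_i}\cap[\lambda,\mu_i]\subset\{1\}$, and that $A_i$ is an unobstructed $\AC_\lambda$ Cayley with cone $C_i$. Let $\Sigma_i\subset\MAC(A_i)$ be any slice.

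Then there are open neighbourhoods $U$ of $s_0$, $V$ of $N$ in $\MCS(N,\{\Phi\})$ and $U_i$ of $C_i$ in $\Cone(\Sigma_i)$, and a map
\[
\Gamma:U\times V\times\prod_{i=1}^kU_i\longrightarrow\bigcup_{I\subset\{1,\dots,k\}}\cM_{\CS}^{\bar\mu_I}(N_I,\cS)
\]
with $\Gamma(s_0,\tilde N,C_1,\dots,C_k)=\tilde N$, such that:
\begin{itemize}
\item[(i)] $\Gamma$ is a homeomorphism onto its image, for the topology of currents. The convergence is smooth away from the singular points of the limit.
\item[(ii)] The stratum of points $(s,\tilde N,\tilde A_1,\dots,\tilde A_k)$ with $\{i:\tilde A_i\ne C_i\}=I$ is mapped diffeomorphically onto an open set of unobstructed points of $\cM_{\CS}^{\bar\mu_I}(N_I,\cS)$, preserving $s$.
\end{itemize}
Here $N_I$ is obtained from $N$ by inserting $A_i$ at $z_i$ for $i\in I$, and $\bar\mu_I$ lists the rates at the remaining singular points.
\end{thm}

The hypotheses are those of \cite[Thm.~1.1]{EngII}, and (i) and (ii) are what we mean by a local diffeomorphism of stratified manifolds. We do not assert that every Cayley close to $N$ as a current comes from the given slices. Apart from interchanging $I$ with its complement at one point, the conclusion printed in \cite{EngII} needs to be made precise in two respects.

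First, it refers to whole moduli spaces, although only $N$ and the $A_i$ are assumed unobstructed, and its proof treats the asymptotically conical Cayleys of a given scale as a compact set. We therefore work near $N$ and use slices. A slice through $A_i$ always exists. If $\MAC(A_i)$ is everywhere unobstructed and compact modulo $\cG$, then one slice represents all of it.

Second, it fixes the singular points of $N$ and translates the $A_i$ instead. A continuous gluing map exists on that domain too, but for dimensional reasons it can be a local diffeomorphism only if the singular points are free to move. We derive this form of the theorem in Section \ref{sec:fixed}.

The idea of the proof is as follows. On the neck $t\le r\le1$, the submanifolds $N$ and $tA$ are graphs over the cone, with slopes $O(r^{\mu-1})$ and $O((t/r)^{1-\lambda})$. If we add the two graphs, the error in the Cayley equation is bounded by the \emph{product} of these quantities. The outer half of the error is then small in the weighted norm on $N$, and the inner half is small in the weighted norm on $A$. This is the only estimate we need. In particular there are no weighted spaces adapted to $t$, pseudo-kernels, logarithmic cut-offs or auxiliary rates. To see that $\Gamma$ is a diffeomorphism on strata, we recover the gluing data from integrals of finitely many forms and apply the inverse function theorem in finite dimensions. This avoids estimating derivatives in the neck length, as is done for holomorphic curves in \cite{FOOO}.

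Several ingredients are borrowed. Replacing a gluing problem by coupled equations on the pieces is familiar from gauge theory \cite[\S7.2]{DK} and from semilinear equations \cite{dPKW}. The closest version we know is that of Hutchings and Taubes \cite[\S5]{HT}, adapted to moving asymptotic limits in \cite{Yao}. Sums of half-cylinder solutions appear in \cite[Ch.~18]{KM}, and evaluation away from the neck is used to fix the kernel in \cite{Par}. The index is computed by the usual excision argument \cite[\S7.1]{DK}. From \cite{EngI,EngII} we take only the definition of the moduli spaces.

\subsubsection*{Notation}
On $\R^8$, and in a chart centred at a singular point, $r$ is the distance to the origin and $B_a=\{r<a\}$. The constant implied by $\lesssim$ or $O(\cdot)$ never depends on the gluing scales. Submanifolds are oriented and embedded.

\section{Preliminaries}

\subsection{\texorpdfstring{Geometry of $\Spin(7)$-manifolds}{Geometry of Spin(7)-manifolds}}

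An \textbf{almost $\Spin(7)$-structure} on $M^8$ is a four-form $\Phi$, not necessarily closed, which at each point is linearly equivalent to the standard Cayley form $\Phi_0$. It determines a metric. A four-plane or submanifold is \textbf{Cayley} if $\Phi$ restricts to its volume form.

We use the following facts from \cite[\S IV.1]{HL} and \cite[\S6]{McL}. The Cayley planes form a submanifold of codimension four in the Grassmannian. There is a $\Lambda^2$-valued four-form $\tau_\Phi$, depending smoothly on $\Phi$, which vanishes on them, and its derivative at a Cayley plane $\xi$ has a four-dimensional image $E_\xi\subset\Lambda^2$. By the implicit function theorem, if $(\Phi',\xi',E')$ is close to $(\Phi,\xi,E_\xi)$, then $\xi'$ is Cayley for $\Phi'$ exactly when the projection of $\tau_{\Phi'}(\xi')$ to $E'$ vanishes.

Fix an auxiliary metric $g$ on $M$ which is Euclidean in the charts used below. A \textbf{model} is a submanifold $P$ whose tangent planes are close to Cayley planes $\xi$, together with a bundle $E$ close to the $E_\xi$ and a positive function $\rho$. Derivatives on $P$ are measured with $\rho^{-2}g$. A $C^1$-small normal field $w$ has the graph $P_w=\exp(\rho w)$, and we set
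\[
F_P(w;\Phi)=\pi_E\,\tau_\Phi(TP_w).
\]
Here $\tau_\Phi$ is evaluated on the unit tangent four-vector, transported back to $P$ and projected to $E$. Thus $F_P(w;\Phi)=0$ exactly when $P_w$ is Cayley. The value of $F_P(w;\Phi)$ at a point is a smooth function of the $1$-jet of $w$ there and of the value of $\Phi$ at the corresponding point of $P_w$. The linearisation in $w$ is elliptic, since at a Cayley it has the symbol of a Dirac operator \cite[\S6]{McL}.

In $\R^8$ we regard $\Phi$ as a function with values in $\Lambda^4$. Give $tP$ the bundle $E(\cdot/t)$ and the function $t\rho(\cdot/t)$, and write $w^t=w(\cdot/t)$. Then
\begin{equation}\label{eq:scale}
F_{tP}(w^t;\Phi)=F_P\big(w;\Phi(t\,\cdot)\big)^t .
\end{equation}

\subsection{Manifolds with ends}

Let $C=\R_+\times L$ be a Cayley cone whose link $L\subset S^7$ is compact and smooth, but possibly disconnected. Our cones are never planes, since a point modelled on a plane is not singular. We make $C$ a model by taking $\rho=r$ and $E=E_{TC}$. Then $\rho^{-2}g$ is the metric of a cylinder, and the linearisation $D_C$ of $F_C(\cdot\,;\Phi_0)$ at zero commutes with dilations.

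On a model with conical ends, $\Ho{m}_\delta$ denotes the space of sections $w$ for which $r^{1-\delta}w$ has finite $\Ho{m}$ norm. The weight $\delta$ may differ from end to end. For a normal field, the displacement $rw$ is then $O(r^\delta)$. We need the standard linear theory of these spaces.

\begin{thm}[\cite{LM,MP}; see also \cite{Mar}]\label{thm:LM}
Let $D$ be a first order elliptic operator on a manifold with cylindrical ends, which converges exponentially on each end, with all derivatives, to a translation invariant elliptic operator. Each end has a discrete set $\cD\subset\R$ of critical weights, with finite multiplicities $d(\delta)$. A weight $\delta$ is non-critical exactly when the limit operator is an isomorphism $\Ho{m+1}_\delta\to\Ho{m}_\delta$ on the whole cylinder; this is an open condition on the limit operator.

For non-critical weights, $D:\Ho{m+1}_\delta\to\Ho{m}_\delta$ is Fredholm. Its kernel and cokernel are independent of $m$ and agree with those in the corresponding weighted Sobolev spaces. If the weight on one end crosses a critical value $\delta$ so that the spaces shrink, the index drops by $d(\delta)$.
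\end{thm}

We write $\cD_L$ for the critical weights of $D_C$. Translations show that $0\in\cD_L$, so $\lambda>0$ in Theorem \ref{thm:main}.

A compact set $N\subset M$ is \textbf{conically singular} of rate $\bar\mu$ ($\CS_{\bar\mu}$) if it is a submanifold away from points $z_1,\dots,z_l$ at which the following holds. In a chart centred at $z_i$ with $\Phi(0)=\Phi_0$, it is the graph over a cone $C_i$ of a section which is $O(r^{\mu_i-1})$ with all derivatives. We allow $l=0$. A closed submanifold $A\subset\R^8$ is \textbf{asymptotically conical} of rate $\lambda$ ($\AC_\lambda$) if outside a ball it is the graph over $C$ of a section which is $O(r^{\lambda-1})$ with all derivatives. Cutting off these sections gives models $N^0$ and $A^0$ with exactly conical ends, over which $N$ and $A$ are small graphs.

\subsection{Deformation theory of compact and conical Cayleys}\label{sec:def}

We recall the moduli spaces of \cite{Moo,EngI}. As in \cite[\S3.1]{EngII}, the Cayley cones near $C_i$ are assumed to form a smooth finite-dimensional family $\cC_i$. They are the graphs over $C_i$ of sections $\sigma_c$ independent of $r$, with $\sigma_0=0$, so that
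\begin{equation}\label{eq:cones}
F_{C_i}(\sigma_c;\Phi_0)=0 .
\end{equation}
The link $L_i$ is \textbf{unobstructed} if all its infinitesimal deformations arise in this way, that is, if $\dim\cC_i=d(1)$.

To move the singular points, let $x=(x_i)\in(\R^8)^l$ be small. Choose matrices $T_i(s,x_i)$, smooth in $(s,x_i)$ and equal to $1$ at $(s_0,0)$, such that $y\mapsto x_i+T_i(s,x_i)y$ pulls $\Phi_s$ back to a form equal to $\Phi_0$ at the origin. Cutting off these maps in disjoint balls gives diffeomorphisms $\psi_{s,x}$ of $M$, with $\psi_{s_0,0}=\mathrm{id}$. The forms $\Phi_{s,x}=\psi_{s,x}^*\Phi_s$ satisfy
\begin{equation}\label{eq:flat}
\Phi_{s,x}(z_i)=\Phi_0\quad\text{for all }s,x,i.
\end{equation}

Consider pairs $(c,u)$, where $c\in\prod\cC_i$ and $u$ is a normal field on $N^0$ with $u-\sigma_{c_i}\in\Ho{m}_{\mu_i}$ on the $i$-th end. Subtracting cut-off copies of the $\sigma_{c_i}$ identifies these pairs with an open subset of a Banach space. By \eqref{eq:cones}, \eqref{eq:flat} and $\mu_i<2$, the map
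\[
F_N(s,x,c,u)=F_{N^0}(u;\Phi_{s,x})\in\Ho{m-1}_{\bar\mu}
\]
is well defined and smooth for $m\ge1$. By interior elliptic estimates on the cylinder, its zeros lie in these spaces for every $m$. The zeros near $N$ parametrise, through $\psi_{s,x}(N^0_u)$, a neighbourhood of $N$ in the moduli space $\MCS(N,\cS)$, and this defines its topology.

We call $N$ \textbf{unobstructed} if each $\mu_i$ is non-critical and the derivative of $F_N$ in $(x,c,u)$ is surjective. Let $D_N$ be the derivative in $u$ alone. Then the moduli space is a manifold near $N$, and
\begin{equation}\label{eq:dimCS}
\dim\MCS(N,\cS)=\dim\cS+\ind D_N+\sum_{i=1}^l(8+\dim\cC_i).
\end{equation}

Likewise, for normal fields $v$ on $A^0$ with $v-\sigma_c\in\Ho{m}_\lambda$ on the end, we have the smooth map
\[
F_A(c,v)=F_{A^0}(v;\Phi_0)\in\Ho{m-1}_\lambda .
\]
Its zeros with $c=0$ parametrise a neighbourhood of $A$ in $\MAC(A)$. We call $A$ \textbf{unobstructed} if $\lambda$ is non-critical and the derivative $D_A$ in $v$ is surjective. Then $\MAC(A)$ is a manifold of dimension $\ind D_A$ near $A$. In both cases, another choice of model or of $\psi_{s,x}$ changes the linearisation at a solution only by isomorphisms, so unobstructedness does not depend on these choices.

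The next lemma lets us assign a point of the moduli space to a submanifold which need not be Cayley.

\begin{lem}\label{lem:test}
Near an unobstructed point of either moduli space, local coordinates can be chosen among $s$ and the functions $Y\mapsto\int_Y\eta$, where $\eta$ is a four-form with compact support away from the singular points.

If $K$ is $\{N\}\subset\MCS(N,\{\Phi\})$, or a compact set of unobstructed points of $\MAC(A)$, then there are such forms $\eta_1,\dots,\eta_n$ and a smooth map $\varrho$ from an open subset of $\R^n$ to the moduli space, for which
\[
\Pi(Y)=\varrho\Big(\int_Y\eta_1,\dots,\int_Y\eta_n\Big)
\]
restricts to the identity on a neighbourhood of $K$.
\end{lem}

\begin{proof}
A tangent vector with $\dot s=0$ induces a normal field $n$ on the smooth part of $Y$. We claim that it vanishes if $n$ does. This is clear in the $\AC$ case. In the $\CS$ case the displacement near the $i$-th singular point is $\dot x_i+O(r)$, so $n=0$ makes $\dot x_i$ everywhere tangent to the cone. A translation invariant cone with smooth link is a plane. Hence $\dot x=0$, and then $\dot u=0$ and $\dot c=0$.

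If $n\ne0$, take $\eta=f\eta'$ with $f|_Y=0$. The derivative of $\int_Y\eta$ is $\int_Y df(n)\,\eta'$, which is non-zero for a suitable choice of $f$ and $\eta'$. This proves the first statement. The integrals also separate distinct submanifolds, so by compactness finitely many of them embed a neighbourhood of $K$ in $\R^n$. Let $\varrho$ be a tubular neighbourhood retraction onto the image, followed by the inverse of the embedding.
\end{proof}

\begin{lem}\label{lem:proper}
For $\lambda>0$, the group $\cG$ of maps $y\mapsto\xi+\theta y$, with $\xi\in\R^8$ and $\theta>0$, acts freely, properly and smoothly on the unobstructed part of $\MAC(A)$.
\end{lem}

\begin{proof}
The action is defined and continuous because $\lambda>0$. It is smooth in the coordinates of Lemma \ref{lem:test}, since $\int_{hY}\eta=\int_Yh^*\eta$.

Suppose that $b_n\to b$ and $h_nb_n\to b'$. The norm of the second fundamental form of $b_n$ is $O(1/r)$, uniformly in $n$, and converges locally uniformly to that of $b$. The latter is not identically zero, because $b$ is not a plane and two transverse affine planes would meet. So the maximum of this norm has a positive limit and is attained in a bounded set. The same holds for $h_nb_n$. Comparing the values of the maxima bounds $\theta_n^{\pm1}$, and comparing their positions bounds $\xi_n$. Thus the action is proper. Its stabilisers are compact subgroups of $\cG$, hence trivial.
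\end{proof}

A \textbf{slice} is a compact submanifold $\Sigma$ of codimension $9=\dim\cG$ in the unobstructed part of $\MAC(A)$, possibly with boundary, which is transverse to the orbits and meets each at most once. As $\cG$ is contractible, Lemma \ref{lem:proper} shows that every compact smooth domain in the quotient by $\cG$ lifts to a slice.

\section{Desingularisation of conically singular Cayleys}

Assume the hypotheses of Theorem \ref{thm:main}. We define the superposition, estimate its error and solve the resulting system. We then show that the solutions give charts on the moduli spaces.

\subsection{Superposition}

Choose maps $\Pi$ for $\{N\}$ and $\Pi_i$ for $\Sigma_i$ as in Lemma \ref{lem:test}. After multiplying the $\Phi_s$ by a large constant and dilating the slices by a small one, we may assume the following.
\begin{itemize}
\item The chart at $z_i$ contains $B_5$, where $\Phi$ is close to $\Phi_0$ and $N$ is a small graph over $C_i$. On $B_4$ we have $N^0=C_i$, the map $\psi_{s,x}$ is affine, and the forms defining $\Pi$ vanish.
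\item Each element of $\Sigma_i$ is a small graph over $C_i$ outside $B_{1/4}$, and its model equals $C_i$ outside $B_{1/2}$. The forms defining $\Pi_i$ are supported in $B_{1/2}$.
\end{itemize}

Fix $b_i^0\in\Sigma_i$, with model $A_i^0$. Our unknown is
\[
\bu=(x,c,u,v_1,\dots,v_k),
\]
where $(x,c,u)$ is an argument of $F_N$ and $(c_i,v_i)$ is an argument of $F_{A_i}$. Thus both pieces share the cone $c_i$. Using $\Ho{m}$ sections, $\bu$ ranges over a small ball in a Banach space $\bB^m$, centred at the point $\bu_0$ that represents $(N,b^0_1,\dots,b^0_k)$.

Let $t\in[0,\frac14]^k$ and $I=\{i:t_i>0\}$. The glued model $X^0$ is $N^0$ with $C_i\cap B_{t_i}$ replaced by $t_i(A_i^0\cap B_1)$ for each $i\in I$. Fix a smooth function $\phi:\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. In the $i$-th chart put
\[
\alpha_i=\phi(r/t_i),\qquad\gamma_i=\phi(r/\sqrt{t_i}),\qquad\beta_i=1-\phi(r).
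\]
These change at the inner end, in the middle and at the outer end of the neck respectively. Therefore
\begin{equation}\label{eq:cut}
\alpha_i\gamma_i=\gamma_i,\qquad\beta_i(1-\gamma_i)=1-\gamma_i .
\end{equation}
The \textbf{superposition} of $\bu$ is the normal field $w$ on $X^0$ given on the $i$-th neck by
\begin{equation}\label{eq:w}
w=\sigma_{c_i}+\alpha_i\,(u-\sigma_{c_i})+\beta_i\,(v_i^{t_i}-\sigma_{c_i})\qquad(t_i\le r\le2).
\end{equation}
It equals $v_i^{t_i}$ further in and $u$ further out. We put $X=\psi_{s,x}(X^0_w)$, a submanifold in the isotopy class $N_I$.

For any submanifold $X$, its blow-up in the $i$-th chart with centre $x_i$ and scale $t_i$ is
\[
X_i(s,x_i,t_i)=t_i^{-1}\,T_i(s,x_i)^{-1}\big((X\cap B_1)-x_i\big)\subset\R^8 .
\]
The supports of our forms avoid the necks, so the superposition satisfies
\begin{equation}\label{eq:read}
\Pi(X)=\Pi\big(\psi_{s,x}(N^0_u)\big),\qquad
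\Pi_i\big(X_i(s,x_i,t_i)\big)=\Pi_i\big((A^0_i)_{v_i}\big)\quad(i\in I).
\end{equation}

\subsection{Estimates}

For $i\in I$, define the error of superposition on $X^0\cap B_3$ by
\begin{equation}\label{eq:R}
R_i=F_{X^0}(w;\Phi_{s,x})-\alpha_i\,F_N(s,x,c,u)-\beta_i\,F_{A_i}(c_i,v_i)^{t_i}.
\end{equation}
It vanishes for $r\ge2$. We view its outer half $R_i^+=\gamma_iR_i$ as a section over $N^0$, and its rescaled inner half $R_i^-=((1-\gamma_i)R_i)^{1/t_i}$ as a section over $A_i^0$. Both have compact support and are smooth functions of $(\bu,s)$. If $t_i=0$ we set $R_i^\pm=0$.

\begin{prop}\label{prop:est}
Let $m\in\{1,2\}$. For $(\bu,s)$ in a fixed neighbourhood of $(\bu_0,s_0)$ in $\bB^m\times\cS$,
\[
\|R_i^+\|_{\Ho{m-1}_{\bar\mu}}\lesssim t_i^{(1-\lambda)/2},\qquad
\|R_i^-\|_{\Ho{m-1}_{\lambda}}\lesssim t_i^{(\mu_i-1)/2}.
\]
The same bounds hold for the operator norms of their derivatives in $(\bu,s)$.
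\end{prop}

\begin{proof}
We drop the index $i$. On the core $r\le t$, identity \eqref{eq:scale} gives
\[
R^{1/t}=F_{A^0}\big(v;\Phi_{s,x}(t\,\cdot)\big)-F_{A^0}(v;\Phi_0).
\]
By \eqref{eq:flat}, this and its derivative are $O(t)$.

The rest of the support is covered by annuli $a\le r\le2a$ with $t\le a\le1$. Rescale such an annulus to $Z=C\cap\{1\le r\le2\}$. Let $p,q\in\Ho{m}(Z)$ be the rescalings of $u-\sigma_c$ and $v^t-\sigma_c$. Then
\begin{equation}\label{eq:pq}
\|p\|+a\lesssim P:=a^{\mu-1},\qquad\|q\|\lesssim Q:=(t/a)^{1-\lambda},
\end{equation}
and the variations of $p$ and $q$ along a unit vector of $\bB^m$ obey the same bounds. On $Z$, the error is
\[
H(p,a;q)=F_C\big(\sigma_c+\alpha p+\beta q;\Phi_{s,x}(a\,\cdot)\big)
-\alpha F_C\big(\sigma_c+p;\Phi_{s,x}(a\,\cdot)\big)-\beta F_C(\sigma_c+q;\Phi_0).
\]
Freeze the rescaled cut-offs $\alpha$ and $\beta$, whose derivatives are uniformly bounded. Regard $H\in\Ho{m-1}(Z)$ as a function of independent variables $p$, $q$, $a\in[0,1]$ and $(s,x,c)$. It is smooth, and its derivatives of order at most three are bounded independently of $t$ and of the annulus. By \eqref{eq:cones} and \eqref{eq:flat},
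\[
H(p,a;0)=0\ \text{ if }\alpha\equiv1,\qquad H(0,0;q)=0\ \text{ if }\beta\equiv1 .
\]

If $\alpha\equiv\beta\equiv1$, then
\[
H(p,a;q)=\int_0^1\!\!\int_0^1\frac{\partial^2}{\partial\epsilon\,\partial\epsilon'}H(\epsilon p,\epsilon a;\epsilon'q)\,d\epsilon\,d\epsilon' .
\]
The integrand is a second derivative of $H$ applied to $(p,a)$ and $q$. So by \eqref{eq:pq}, $H$ and its derivative in $(\bu,s)$ are $O(PQ)$. If $\alpha\not\equiv1$, then $a<2t$, so $\beta\equiv1$ and $Q\gtrsim1$. Integrating in $\epsilon$ alone gives the bound $O(P)=O(PQ)$. If $\beta\not\equiv1$, then $a>\frac12$, so $\alpha\equiv1$ and $P\gtrsim1$. Integrating in $\epsilon'$ alone gives $O(Q)=O(PQ)$.

Finally, the norm on $N^0$ divides by $P$, and $Q\lesssim t^{(1-\lambda)/2}$ on the support of $\gamma$. The norm on $A^0$ divides by $Q$, and $P\lesssim t^{(\mu-1)/2}$ on the support of $1-\gamma$.
\end{proof}

\subsection{Finding a nearby Cayley}

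Given $s$, $t$, a point $\tilde N\in\MCS(N,\{\Phi\})$ and points $b_i\in\MAC(A_i)$, consider the system
\begin{equation}\label{eq:sys}
\begin{aligned}
F_N(s,x,c,u)+\textstyle\sum_iR_i^+&=0,&\qquad\Pi\big(\psi_{s,x}(N^0_u)\big)&=\tilde N,\\
F_{A_i}(c_i,v_i)+R_i^-&=0,&\qquad\Pi_i\big((A_i^0)_{v_i}\big)&=b_i\qquad(1\le i\le k).
\end{aligned}
\end{equation}
For now, $b_i$ need not lie in $\Sigma_i$. Let $\alpha$ and $\gamma$ equal $\alpha_i$ and $\gamma_i$ near $z_i$ for $i\in I$, and $1$ elsewhere. By \eqref{eq:cut} and \eqref{eq:R}, every $\bu$ satisfies
\begin{equation}\label{eq:id}
F_{X^0}(w;\Phi_{s,x})=\alpha\Big(F_N+\sum_iR_i^+\Big)+\sum_{i\in I}\beta_i\big(F_{A_i}+R_i^-\big)^{t_i}.
\end{equation}
So if $\bu$ solves \eqref{eq:sys}, then $X$ is Cayley for $\Phi_s$. Near the remaining singular points $w=u$, so $X$ is a point of $\cM_{\CS}^{\bar\mu_I}(N_I,\cS)$.

\begin{prop}\label{prop:solve}
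For $(s,\tilde N,b,t)$ near $(s_0,N,b^0,0)$, the system \eqref{eq:sys} has a unique solution $\bu$ in a fixed ball about $\bu_0$ in $\bB^1$, and its linearisation at $\bu$ is invertible. The solution is continuous in all the parameters, and smooth in $(s,\tilde N,b)$ for fixed $t$. It lies in $\bB^2$, where it converges as $t\to0$ to the solution for $t=0$, uniformly in the other parameters.
\end{prop}

\begin{proof}
Using coordinates on the moduli spaces, write \eqref{eq:sys} as
\[
\cF(\bu,s)+\cR_t(\bu,s)=(0,\tilde N,0,b),
\]
where $\cR_t$ collects the terms $R_i^\pm$. The map $\cF$ is smooth and independent of $t$.

Its derivative $D$ in $\bu$ at $(\bu_0,s_0)$ is invertible. Indeed, the derivative of $F_N$ in $(x,c,u)$ is surjective, and $d\Pi$ is the identity on its kernel. So the first row of \eqref{eq:sys} is invertible in $(x,c,u)$, and it does not involve the $v_i$. For the same reason the second row is invertible in $v_i$. Thus $D$ is block triangular with invertible diagonal blocks.

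By Proposition \ref{prop:est}, $\cR_t\to0$ in $C^1$ as $t\to0$. Hence, for parameters near $(s_0,N,b^0,0)$, the map
\[
\bu\longmapsto\bu-D^{-1}\big(\cF(\bu,s)+\cR_t(\bu,s)-(0,\tilde N,0,b)\big)
\]
sends a fixed small closed ball to itself and has derivative of norm at most $\frac12$. This gives existence, uniqueness, invertibility of the linearisation, and smoothness for fixed $t$. It also shows that the distance from any $\bu'$ in the ball to the solution is at most a constant times the error of $\bu'$ in \eqref{eq:sys}. Taking for $\bu'$ the solution with $t=0$ gives the convergence as $t\to0$.

We run this argument for $m=1$ and for $m=2$, with the second ball inside the first. The two solutions then agree. For fixed $\bu'\in\bB^2$, the sections $R_i^\pm(\bu',s)$ are continuous in $(s,t_i)$ in the weighted $\Ho{0}$ norms. At $t_i=0$ this is Proposition \ref{prop:est}. For $t_i>0$ it holds because their supports stay locally in a compact set, on which dilations of a $\Ho{2}$ section vary continuously in $\Ho{1}$. Taking for $\bu'$ the solution at a given parameter value now proves continuity in $\bB^1$ at that value.
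\end{proof}

The solution does not depend on the choice of $b^0$. Outside $B_{1/2}$ all the models $A_i^0$ coincide. Inside $B_1$, the equation $F_{A_i}+R_i^-=0$ just says that the graph of $v_i$ is Cayley for $\Phi_{s,x}(t_i\,\cdot)$. So \eqref{eq:sys} is a condition on the graphs themselves. As $(s,\tilde N,t)\to(s_0,N,0)$, these tend to $(N,b)$ in $\bB^2$, so they lie in the uniqueness ball of every model that applies to $b$. By compactness, finitely many choices of $b^0$ therefore give a single family of solutions, defined for all $b$ near $\prod\Sigma_i$ and all $(s,\tilde N,t)$ near $(s_0,N,0)$.

If $t_i=0$, then $v_i$ occurs only in its own two equations, so by uniqueness the other unknowns do not depend on $b_i$. We may thus define
\[
\Gamma(s,\tilde N,t_1b_1,\dots,t_kb_k)=(X,s)\qquad(b_i\in\Sigma_i).
\]
For $s=s_0$ and $t=0$ we have $X=\Pi(X)=\tilde N$.

Within a stratum, Proposition \ref{prop:solve} shows that $X$ varies continuously in its moduli space. If some $t_i\to0$, pass to a subsequence along which $b_i$ converges. Then $\bu$ converges, and the last term of \eqref{eq:w} tends to zero on compact subsets of $\{r>0\}$. So $X$ converges to the expected limit away from the singular points of that limit, in $\Ho{1}$ and hence smoothly by elliptic regularity. The volume of $X$ within distance $\epsilon$ of $x_i$ is $O(\epsilon^4)$, so it also converges as a current. Thus $\Gamma$ is continuous.

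\subsection{The gluing map as a chart}

Fix $I$, and abbreviate $\cM_I=\cM_{\CS}^{\bar\mu_I}(N_I,\cS)$, $\cM_N=\MCS(N,\{\Phi\})$ and $\cM_i=\MAC(A_i)$.

\begin{prop}\label{prop:dim}
The Cayley $X$ is unobstructed, and near it
\begin{equation}\label{eq:dim}
\dim\cM_I=\dim\cS+\dim\cM_N+\sum_{i\in I}(\dim\cM_i-8).
\end{equation}
\end{prop}

\begin{proof}
Let $f\in\Ho{0}_{\bar\mu_I}$ be a section of $E$ over $X^0$. Since the linearisation of \eqref{eq:sys} is invertible, there is a variation of $\bu$ which changes $F_N+\sum R_i^+$ by $\gamma f$, and $F_{A_i}+R_i^-$ by $((1-\gamma_i)f)^{1/t_i}$ for $i\in I$. By \eqref{eq:id} and \eqref{eq:cut}, it changes $F_{X^0}(w;\Phi_{s,x})$ by $f$. The variables $x_i$ with $i\in I$ are not among those that describe $\cM_I$. However, they act by ambient isotopies supported away from the singular points of $X$, so at a solution their effect equals that of a compactly supported variation of $w$. Hence $X$ is unobstructed.

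For the index, note that on the conical parts of the models all our linearised operators are close to $D_{C_i}$. By Theorem \ref{thm:LM}, linear interpolation between such operators is through Fredholm operators. So we may suppose that $D_N=D_{C_i}$ for $r\le2$, that $D_{A_i}=D_{C_i}$ for $r\ge1$, and that $D_X$ is the operator on $X^0$ pasted together from them.

We treat one neck at a time. With $\vartheta=\frac\pi2\gamma_i$, the map
\[
(f,f')\longmapsto\big(f\sin\vartheta+f'\cos\vartheta,\ f\cos\vartheta-f'\sin\vartheta\big)
\]
identifies sections over $N^0\sqcup t_iA_i^0$ with sections over $X^0\sqcup C_i$. It intertwines $D_N\oplus D_{A_i}$ with $D_X\oplus D_{C_i}$, up to a compactly supported term of order zero, which is a compact operator. Here $C_i$ carries the weight $\mu_i$ at $0$ and the weight $\lambda$ at infinity. With weight $\mu_i$ at both ends, $D_{C_i}$ is invertible. Since $\cD_{L_i}\cap[\lambda,\mu_i]\subset\{1\}$, lowering the weight at infinity to $\lambda$ makes the index $-d(1)=-\dim\cC_i$. Therefore
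\[
\ind D_X=\ind D_N+\sum_{i\in I}(\ind D_{A_i}+\dim\cC_i).
\]
Applying \eqref{eq:dimCS} to $N$ and to $X$ gives \eqref{eq:dim}.
\end{proof}

We next record how the blow-up reacts to a change of centre and scale. For $i\in I$ and $h=(\xi,\theta)\in\cG$, the blow-up $X_i(s,x_i+t_i\xi,t_i\theta)$ is the image of $X_i(s,x_i,t_i)$ under the affine map
\[
y\longmapsto\theta^{-1}\,T_i(s,x_i+t_i\xi)^{-1}\big(T_i(s,x_i)\,y-\xi\big).
\]
Let $(s,\tilde N,t)\to(s_0,N,0)$ and $b_i\to b_i^\infty\in\Sigma_i$. Then this affine map tends to $h^{-1}$, smoothly in $h$, and $X_i(s,x_i,t_i)\to b_i^\infty$ in $C^2_{\mathrm{loc}}$. Since $\Pi_i$ is a smooth function of integrals of fixed forms,
\begin{equation}\label{eq:centre}
\Pi_i\big(X_i(s,x_i+t_i\xi,t_i\theta)\big)\longrightarrow h^{-1}b_i^\infty
\quad\text{in $C^1$, as functions of $h$ near $1$.}
\end{equation}
The limit is transverse to $\Sigma_i$, which has complementary dimension.

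\begin{proof}[Proof of Theorem \ref{thm:main}]
We have constructed $\Gamma$ and shown that it is continuous. It remains to prove that it is a local diffeomorphism on each stratum and that it is injective.

\emph{Local diffeomorphism.} Near a point $(X,s,(x_i,t_i)_{i\in I})$ given by our construction, define
\begin{align*}
\Lambda:\cM_I\times(\R^8\times\R_+)^I&\longrightarrow\cS\times\cM_N\times\prod_{i\in I}(\cM_i\times\R_+),\\
\big(X,s,(x_i,t_i)\big)&\longmapsto\Big(s,\ \Pi(X),\ \big(\Pi_i(X_i(s,x_i,t_i)),t_i\big)\Big).
\end{align*}
This map is smooth, since it is built from integrals over $X$ of forms that depend smoothly on $(s,x_i,t_i)$. By \eqref{eq:dim}, its source and target have the same dimension. By \eqref{eq:read}, solving \eqref{eq:sys} gives a continuous right inverse
\[
\Xi:\big(s,\tilde N,(b_i,t_i)\big)\longmapsto\big(X,s,(x_i,t_i)\big).
\]
For fixed $t$ the map $\Xi$ is smooth, by Proposition \ref{prop:solve} and Lemma \ref{lem:test}. So the image of $d\Lambda$ contains every vector with $\dot t=0$. It also projects onto the $\dot t$ directions, because $\Lambda$ preserves $t$. Hence $d\Lambda$ is surjective, and $\Lambda$ is a local diffeomorphism. Being continuous, $\Xi$ is its local inverse. In particular $\Xi$ is smooth in $t$ as well.

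On the stratum $I$, the map $\Gamma$ is the restriction of $\Xi$ to $\{b_i\in\Sigma_i\}$, followed by the projection to $\cM_I$. A vector in the kernel of $d\Gamma$ thus corresponds to a variation of the $(x_i,t_i)$ alone, under which each $\Pi_i(X_i(s,x_i,t_i))$ moves tangentially to $\Sigma_i$. By \eqref{eq:centre} and compactness of $\Sigma_i$, this variation is zero once our neighbourhoods are small enough. So $d\Gamma$ is injective. By \eqref{eq:dim} the stratum has the same dimension as $\cM_I$, so $\Gamma$ is a local diffeomorphism on it.

\emph{Injectivity.} Suppose that $\Gamma$ is not injective however small we take the neighbourhoods. Then there are sequences of distinct points $(s,\tilde N,(t_ib_i))$ and $(s',\tilde N',(t_i'b_i'))$, both tending to $(s_0,N,C_1,\dots,C_k)$, with the same image $(X,s)$. We have $s=s'$ and $\tilde N=\Pi(X)=\tilde N'$, and the singular set of $X$ determines $I$. Pass to a subsequence along which $I$ is constant and the $b_i$ and $b_i'$ converge.

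For $i\in I$, write $(x_i',t_i')=(x_i+t_i\xi,t_i\theta)$. Both blow-ups of $X$ converge in $C^2_{\mathrm{loc}}$. Their second fundamental forms are uniformly $O(1/r)$, because $\bu$ is bounded in $\bB^2$. As in Lemma \ref{lem:proper}, a subsequence of $h=(\xi,\theta)$ therefore converges in $\cG$, and its limit takes $\lim b_i'$ to $\lim b_i$. A slice meets each orbit at most once and the action is free, so $h\to1$. By \eqref{eq:centre}, the map of $h$ considered there eventually meets $\Sigma_i$ at only one point near $1$. It takes the value $b_i$ at $1$ and the value $b_i'$ at $h$. So $h=1$, and $(t_i,b_i)=(t_i',b_i')$, a contradiction.

Thus $\Gamma$ is continuous and injective on the compact set where $b_i\in\Sigma_i$ and $(s,\tilde N,t)$ lies in a small closed neighbourhood of $(s_0,N,0)$. Its target is Hausdorff, so it is a homeomorphism onto its image. Restricting to the interior gives (i) and (ii).
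\end{proof}

\subsection{Fixing the singular points}\label{sec:fixed}

We finish with the form of the theorem in which the translations are carried by the asymptotically conical pieces. Let $V_{\mathrm{cones}}\subset V$ consist of the Cayleys whose first $k$ singular points are $z_1,\dots,z_k$. Let
\[
\hat U_i=\{\xi+\tilde A:\xi\in B_\epsilon,\ \tilde A\in U_i\}\cong B_\epsilon\times U_i .
\]
By Lemma \ref{lem:proper}, this is an open subset of $\MAC(A_i)$, completed by the translated cones that arise as its limits.

\begin{cor}
There is a continuous, stratum preserving gluing map
\[
U\times V_{\mathrm{cones}}\times\prod_{i=1}^k\hat U_i\longrightarrow\bigcup_{I\subset\{1,\dots,k\}}\cM_{\CS}^{\bar\mu_I}(N_I,\cS).
\]
If $N$ is still unobstructed when $z_1,\dots,z_k$ are held fixed, then, after shrinking the neighbourhoods, this map can be chosen to satisfy (i) and (ii) of Theorem \ref{thm:main}.
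\end{cor}

\begin{proof}
For the first statement, forget the translations and apply $\Gamma$. In the second, the hypothesis says that the positions of the first $k$ singular points define a submersion $V\to M^k$ at $N$. So we may take $V\cong V_{\mathrm{cones}}\times(B_\epsilon)^k$. This identifies $V_{\mathrm{cones}}\times\prod\hat U_i$ with $V\times\prod U_i$, stratum by stratum, and we compose with $\Gamma$.
\end{proof}

\begin{rem}
Some such hypothesis is unavoidable. By \eqref{eq:dim} with $I=\{1,\dots,k\}$, a map on this domain can be a local diffeomorphism to the glued Cayleys only if $V_{\mathrm{cones}}$ has codimension $8k$ in $V$. This is impossible when $\dim V<8k$. The case $I=\emptyset$ then shows that the translated cones must belong to $\hat U_i$. One may also fix $z_{k+1},\dots,z_l$, in both the domain and the target, provided that $N$ remains unobstructed. The proof is the same, with $x_i=0$ for $i>k$.
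\end{rem}

\end{document}
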